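\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.25in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BS}{{}^\omega\omega}
\newcommand{\CS}{{}^\omega2}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\pow}{\mathcal P}
\newcommand{\codes}{\mathcal B}
\newcommand{\Lab}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

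\begin{document}

\title{Definable selectors for ideals and the countable chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller, Schlicht, Schrittesser and Weinert proved that there is no definable choice of representatives for Borel sets modulo countable sets. They asked whether a simply definable $\sigma$-ideal admits such a choice exactly when it is ccc. We prove this equivalence for all $\sigma$-ideals generated by closed sets and for the classical tree forcings. In particular, the $K_\sigma$, Miller, Laver, Mathias and Silver ideals have no definable selector with Borel values.

In general, both implications fail. There is a $\sigma$-centered Suslin tree forcing whose ideal has no definable selector, and there is a proper, nowhere ccc ideal which has one.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a $\sigma$-ideal on a Polish space $X$ that contains all singletons but not $X$, and write $A=_IB$ for $A\triangle B\in I$. A \emph{selector} for $I$ on a class of subsets of $X$ is a map $D$ such that $D(A)=_IA$, and $D(A)=D(B)$ whenever $A=_IB$. We say that $D$ is a \emph{uB-selector} if it is defined on all Borel sets and is induced by a universally Baire measurable function from Borel codes to Borel codes. If the function returns codes for projective sets instead, we speak of a \emph{uB-selector with projective values}. The model example of a uB-selector sends a set of reals to the set of its Lebesgue density points.

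M\"uller, Schlicht, Schrittesser and Weinert \cite{MSSW} proved a density theorem for the ideals of strongly linked tree forcings, which gives a uB-selector when the forcing is Suslin. They also proved that the ideal of countable sets has no uB-selector and, assuming projective determinacy ($\PD$), none with projective values \cite[Theorems 1.2--1.4]{MSSW}. Their obstruction occurs already for $F_\sigma$ sets; see Kanovei \cite{Ka} for the case of $\mathbf\Delta^0_2$ sets.

Our first result extends the theorem on countable sets to a dichotomy. It needs no definability assumption on the ideal.

\begin{theorem}\label{A}
A $\sigma$-ideal generated by closed sets has a uB-selector if and only if it is ccc.
\end{theorem}

For such ideals without the ccc, selectors with projective values are excluded as soon as all projective sets have the Baire property (Corollary~\ref{BP}). For the countable sets, \cite{MSSW} derives this from an absoluteness principle that implies this hypothesis and is equivalent to projective uniformization on comeager sets \cite{MS}. We also show that the $K_\sigma$-ideal has no Baire measurable selector with Borel values (Theorem~\ref{Ksigma}). This answers \cite[Question 8.2]{MSSW}.

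The second result covers the remaining classical tree forcings.

\begin{theorem}\label{B}
There is no uB-selector for $I$ in any of the following cases.
\begin{enumerate}
\item $X=\BS$ and $[T]\notin I$ for every Laver tree $T$.
\item $X=\CS$ and $[T]\notin I$ for every Silver tree $T$.
\item $I$ is the ideal of Ramsey null sets.
\end{enumerate}
Assuming $\PD$, there is no uB-selector with projective values in cases {\upshape(a)} and {\upshape(b)}.
\end{theorem}

Case (a) includes the ideals of Laver and Miller forcing. Case (b) includes those of Silver, Willowtree, $E_0$- and Sacks forcing. Case (c) is the ideal of Mathias forcing, for which the last assertion of the theorem is false (Remark~\ref{ellentuck}).

On the positive side, strong linkedness is not needed to obtain a selector.

\begin{theorem}\label{C}
Let $\QQ$ be a Suslin forcing that is a countable union of analytic linked sets, and let $\dot x$ be a name for a new real. Then the $\sigma$-ideal generated by the Borel sets $B$ with $\Vdash\dot x\notin B$ has a uB-selector.
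\end{theorem}

\subsection*{Dividing lines}

The following properties of a tree forcing and its ideal are compared in \cite{MSSW}: being $\sigma$-linked, being ccc, having the shift density property (recalled in Remark~\ref{shift}), and having a uB-selector. The first three are shown there to be equivalent for the classical tree forcings, and the fourth is left open for Miller, Laver, Mathias and Silver forcing. By Theorem~\ref{B}, all four are equivalent for these forcings as well.

The main problem of that paper \cite[Question 8.1]{MSSW} asks whether the last three properties are equivalent for all simply definable $\sigma$-ideals. Despite the results above, the answer is negative in both directions. We call an ideal \emph{nowhere ccc} if the ccc fails below every positive Borel set, and \emph{proper} if forcing with its positive Borel sets is proper.

\begin{theorem}\label{D}\leavevmode
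\begin{enumerate}
\item There is a $\sigma$-centered, shift invariant Suslin tree forcing whose ideal has no uB-selector.
\item There is a proper, nowhere ccc, shift invariant $\sigma$-ideal on $\CS$ which has a uB-selector. Membership in this ideal is a $\Pi^1_1$ property of Borel codes.
\end{enumerate}
\end{theorem}

Part (a) also shows that the linked sets in Theorem~\ref{C} cannot be arbitrary.

\subsection*{Structure of the paper}

Section~\ref{s.prelim} fixes notation. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in Sections \ref{s.closed}, \ref{s.trees}, \ref{s.linked} and \ref{s.examples}, respectively. Section~\ref{s.open} states what remains open.

\section{Trees, codes and labelings}\label{s.prelim}

We use \cite{Ke} for descriptive set theory. For a countable set $\Omega$ and $s\in{}^{<\omega}\Omega$, let $N_s$ be the set of $x\in{}^\omega\Omega$ extending $s$. The relations $=^*$ and $\subseteq^*$ are equality and inclusion up to a finite set. As in \cite{MSSW}, a \emph{tree forcing} is a collection $\PP$ of perfect subtrees of ${}^{<\omega}\Omega$, ordered by inclusion, which contains the full tree and is closed under the restrictions $T\mapsto T_s$ to nodes $s\in T$. Its ideal $I_\PP$ is the $\sigma$-ideal generated by the \emph{$\PP$-nowhere dense} sets, that is, those disjoint from $[T]$ for a dense set of $T\in\PP$. We have $[T]\notin I_\PP$ for all $T\in\PP$ \cite[Section 4.3]{MSSW}.

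Fix a standard $\Pi^1_1$ set $\codes$ of Borel codes, and let $B_d$ be the set coded by $d$. The relation $x\in B_d$ is both relatively analytic and relatively coanalytic in $\codes\times X$. Conversely, let $Z$ be a subset of a Polish space and let $A\subseteq Z\times X$ be both relatively analytic and relatively coanalytic. Then a Borel function sends each $z\in Z$ to a code for the section $A_z$ (see \cite[35.B]{Ke} and \cite[7B]{Mo}). Category quantifiers preserve analytic and coanalytic sets, and coanalytic sets are universally Baire. Hence a selector defined by number quantifiers and category quantifiers is a uB-selector.

Given a selector $D$ and a set $A\subseteq Z\times X$ with sections in its domain, the \emph{error set} is
\[
\Err=\{(z,x)\mid x\in A_z\triangle D(A_z)\}.
\]
All its sections $\Err_z$ belong to $I$, and
\begin{equation}\label{collision}
A_z=_IA_{z'}\quad\Longrightarrow\quad A_z\triangle A_{z'}\subseteq\Err_z\cup\Err_{z'}.
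\end{equation}
Most of our negative results are proved by violating \eqref{collision}. The idea of comparing two generic codes for sets that differ in one point comes from the proof of \cite[Theorem 5.5]{MSSW}.

\begin{lemma}\label{reg}
Let $D$ be a uB-selector, $Z$ a Polish space and $A\subseteq Z\times X$ a Borel set. There is a comeager Borel set $C\subseteq Z$ such that $\Err\cap(C\times X)$ is Borel. For any Borel probability measure on $Z$, there is also a conull such set. If $D$ has projective values, the same holds except that $C$ is a countable union of Borel sets over each of which $\Err$ is projective.
\end{lemma}

\begin{proof}
Let $F$ induce $D$, and let $p$ be a Borel function such that $p(z)$ codes $A_z$. Then $F\circ p$ is Baire measurable, since $p$ is continuous on a comeager set. It is universally measurable, since universally Baire sets are \cite{FMW}. So it is Borel on a comeager, respectively conull, Borel set $C$. Over $C$, the error set is analytic and coanalytic. In the projective case, split $C$ according to the projective level of the code $F(p(z))$.
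\end{proof}

Selectors on $F_\sigma$ sets and on $G_\delta$ sets correspond to each other by taking complements. We shall work with the latter.

\begin{definition}
A selector $D$ on the $G_\delta$ sets is \emph{Baire regular} if the set $\{z\mid\xi(z)\in D(A_z)\}$ has the Baire property whenever $Z$ is Polish, $A\subseteq Z\times X$ is $G_\delta$ and $\xi\colon Z\to X$ is continuous. It is \emph{measure regular} if all these sets are universally measurable.
\end{definition}

By Lemma~\ref{reg}, uB-selectors are regular in both senses. Those with projective values are Baire regular if all projective sets have the Baire property, and measure regular if all projective sets are Lebesgue measurable.

A \emph{labeling} is a function $g\colon{}^{<\omega}\omega\setminus\{\emptyset\}\to2$. Let $\Lab$ be the Cantor space of labelings. For $x\in\BS$, define $g[x]\in\CS$ by $g[x](n)=g(x\res(n+1))$, and let
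\[
A_g=\{x\in\BS\mid\exists^\infty n\ g[x](n)=1\}.
\]
These are the sections of a $G_\delta$ subset of $\Lab\times\BS$. If $g$ and $g'$ differ only at initial segments of $x$, then $g[y]=^*g'[y]$ for all $y\neq x$, so $A_g\triangle A_{g'}\subseteq\{x\}$.

\section{Ideals generated by closed sets}\label{s.closed}

\subsection{Flipping a branch}

Suppose that for each $s\in{}^{<\omega}\omega$ we are given a nonempty countable family $\mathcal R_s$ of infinite sets of immediate successors of $s$. Call a labeling \emph{rich} if it takes both values infinitely often on every member of every $\mathcal R_s$. The rich labelings form a dense $G_\delta$ set $\Lab^*\subseteq\Lab$. For $g\in\Lab^*$ and $i<2$, let $T^i_g$ be the tree of those nodes whose nonempty initial segments all have label $i$. Let
\[
Z_i=\{(g,x)\in\Lab^*\times\BS\mid x\in[T_g^i]\}.
\]
Replacing each $x(n)$ by its position among the $k$ with $g((x\res n)\conc k)=i$ gives a homeomorphism $Z_i\to\Lab^*\times\BS$ that fixes the first coordinate. So the Kuratowski--Ulam theorem applies to $Z_i$.

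\begin{lemma}\label{flip}
Let $e\colon\BS\to X$ be a topological embedding. Suppose that $e^{-1}[E]\cap[T_g^i]$ is meager in $[T_g^i]$ for all $E\in I$, $g\in\Lab^*$ and $i<2$. If $D$ is any selector for $I$ on the $G_\delta$ sets, then for some $i<2$ the set
\[
\{(g,x)\in Z_i\mid e(x)\in D(e[A_g])\}
\]
does not have the Baire property in $Z_i$.
\end{lemma}

\begin{proof}
Suppose that both sets have the Baire property, and let $\Err$ be the error set of the family of sets $e[A_g]$. Then $M_i=\{(g,x)\in Z_i\mid e(x)\in\Err_g\}$ has the Baire property and meager sections, so it is meager in $Z_i$.

Changing the labels along $x$ from $0$ to $1$ defines a map $(g,x)\mapsto(g',x)$. It changes at most one successor of each node, so it preserves richness. It is therefore a homeomorphism from $Z_0$ onto $Z_1$. Choose $(g,x)\in Z_0\setminus M_0$ with $(g',x)\notin M_1$. Then $e[A_g]\triangle e[A_{g'}]=\{e(x)\}$, contradicting \eqref{collision}.
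\end{proof}

\subsection{The dichotomy}

The next theorem contains Theorem~\ref{A}. The division into cases and the use of a tree of open sets follow the analysis of the ccc for these ideals by Kechris and Solecki \cite{KS}.

\begin{theorem}\label{closed}
If $I$ is generated by closed sets, the following are equivalent.
\begin{enumerate}
\item $I$ is ccc.
\item $I$ has a uB-selector.
\item $I$ has a Baire regular selector on the $G_\delta$ sets.
\end{enumerate}
\end{theorem}

\begin{proof}
We already know that (b) implies (c). Call a closed set \emph{$I$-perfect} if none of its nonempty relatively open subsets is in $I$. Removing from a closed set all its relatively open subsets in $I$ leaves an $I$-perfect set, its \emph{kernel}, and the removed part is in $I$. We distinguish two cases. In the first, (a) and (b) hold, and in the second, (a) and (c) fail.

\medskip
\emph{Case 1. Every nonempty $I$-perfect set $F$ has a nonempty relatively open subset $U$ such that all closed sets $K\subseteq U$ that are nowhere dense in $F$ belong to $I$.}

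Closed sets in $I$ meet $F$ in a relatively nowhere dense set, and $U$ is $F_\sigma$. So a subset of such a $U$ is in $I$ if and only if it is meager in $U$. Starting from $X$, repeatedly pass to the kernel and remove such a set $U$, taking intersections at limit stages. This decreasing sequence of closed sets reaches $\emptyset$ at a countable stage. We obtain countably many disjoint Polish subspaces $U_\alpha$ such that $A\in I$ if and only if $A\cap U_\alpha$ is meager in $U_\alpha$ for all $\alpha$.

Fix countable bases for the spaces $U_\alpha$. Every positive Borel set is comeager in one of these nonempty basic sets, so $I$ is ccc. Sending $A$ to the union of the basic sets in which it is comeager defines a uB-selector.

\medskip
\emph{Case 2. There is a nonempty $I$-perfect set $F$ such that each nonempty relatively open subset of $F$ contains a closed set that is nowhere dense in $F$ and not in $I$.}

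Work in $F$, with a complete metric and a countable base. We define nonempty open sets $U_s$ for $s\in{}^{<\omega}\omega$, starting with $U_\emptyset=F$. Given $U_s$, choose a closed nowhere dense set $K_s\subseteq U_s$ that is not in $I$. List the basic open sets meeting $K_s$ as $V^s_0,V^s_1,\dots$, each infinitely often. Successively choose nonempty open sets $U_{s\conc k}$ of diameter less than $2^{-|s|}$ with
\[
\overline{U_{s\conc k}}\subseteq(V_k^s\cap U_s)\setminus\Big(K_s\cup\bigcup_{j<k}\overline{U_{s\conc j}}\Big).
\]
This is possible because $(V_k^s\cap U_s)\setminus\bigcup_{j<k}\overline{U_{s\conc j}}$ is an open set containing $V_k^s\cap K_s\neq\emptyset$, and $K_s$ is nowhere dense. Let $e(x)$ be the unique point of $\bigcap_nU_{x\res n}$. Then $e$ is an embedding. Let $\mathcal R_s$ consist of the sets $\{s\conc k\mid V^s_k=V\}$, where $V$ is a basic open set meeting $K_s$.

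Let $E\in I$ be closed, let $g$ be rich and let $s\in T_g^i$. Since $K_s\not\subseteq E$, some basic open set $V$ meets $K_s$ and misses $E$. By richness, there is $k$ with $V_k^s=V$ and $s\conc k\in T^i_g$. Then $e[N_{s\conc k}]$ misses $E$. Thus $e^{-1}[E]\cap[T_g^i]$ is nowhere dense in $[T_g^i]$. As $I$ is generated by closed sets, Lemma~\ref{flip} applies and (c) fails.

It also follows that the image of $[T_g^0]$ under $e$ is positive for every rich $g$. Fix a rich $g$. For $z\in\CS$, the labeling $g_z(s)=g(s)+z(|s|-1)\bmod2$ is rich, and $[T^0_{g_z}]=\{x\mid g[x]=z\}$. These sets are pairwise disjoint, so (a) fails.
\end{proof}

The proof that (c) implies (a) uses only dependent choice, so we obtain the following.

\begin{corollary}\label{BP}
Suppose that $I$ is generated by closed sets and is not ccc. If all projective sets have the Baire property, then $I$ has no uB-selector with projective values. In $\mathsf{ZF}+\mathsf{DC}$, if all sets of reals have the Baire property, then $I$ has no selector on the $F_\sigma$ sets at all.
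\end{corollary}

\subsection{The $K_\sigma$-ideal}

Question 8.2 of \cite{MSSW} assumes Baire measurability only on one particular space of codes. This is the Polish space $\codes_{F_\sigma}$ of sequences $\vec T=\langle T_n\mid n\in\omega\rangle$ of subtrees of ${}^{<\omega}\omega$, where $\vec T$ codes $\bigcup_n[T_n]$.

\begin{theorem}\label{Ksigma}
No Baire measurable function $F\colon\codes_{F_\sigma}\to\codes$ induces a selector for the $\sigma$-ideal generated by the compact subsets of $\BS$.
\end{theorem}

\begin{proof}
Let $Y\subseteq\codes_{F_\sigma}$ be the dense $G_\delta$ set of sequences with $\bigcup_nT_n={}^{<\omega}\omega$. For $\vec T\in Y$, the function $\rho(s)=\min\{n\mid s\in T_n\}$ is nondecreasing along branches. Let $\pi(\vec T)$ be the labeling with value $1$ at $s$ exactly when $\rho(s)>\rho(s^-)$, where $s^-$ is the predecessor of $s$. Then $\pi\colon Y\to\Lab$ is continuous and $\bigcup_n[T_n]=\BS\setminus A_{\pi(\vec T)}$.

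\begin{claim}
The map $\pi$ is open and surjective.
\end{claim}

\begin{proof}
A basic open subset of $Y$ is given by a finite nonempty tree $R$, a number $m$, and prescribed trees $T_n\cap R$ for $n\leq m$ that cover $R$. These data determine $\rho$ and $\pi(\vec T)$ on $R$. Let $g$ be any labeling with those values on $R$. For $s\notin R$, put $\rho(s)=\rho(s^-)$ if $g(s)=0$, and $\rho(s)=\max(\rho(s^-),m)+1$ otherwise. For $n\leq m$, add to the prescribed tree all $s\notin R$ with $\rho(s)=n$. For $n>m$, let $T_n=\{s\mid\rho(s)\leq n\}$. This sequence lies in the given open set and is mapped to $g$. Surjectivity follows by taking $R=\{\emptyset\}$.
\end{proof}

Suppose that $F$ induces a selector, and let $D$ be the corresponding selector on the $G_\delta$ sets. Let $F$ be continuous on a dense $G_\delta$ set $C\subseteq Y$. By the claim, the analytic set $\pi[C]$ is nonmeager in every nonempty open set, so it is comeager. For $g\in\pi[C]$ we have
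\[
x\in D(A_g)\iff\exists\vec T\in C\ \big(\pi(\vec T)=g\wedge x\notin B_{F(\vec T)}\big).
\]
Let $e$ be the identity, and let the only member of $\mathcal R_s$ be the set of all immediate successors of $s$. The two sets in Lemma~\ref{flip} agree with analytic sets on comeager subsets of $Z_0$ and $Z_1$, so they have the Baire property. But the hypothesis of the lemma holds, because every node of $T_g^i$ has infinitely many immediate successors. This is a contradiction.
\end{proof}

\section{Tree ideals without selectors}\label{s.trees}

The three cases of Theorem~\ref{B} require different arguments.

\subsection{Laver trees}

In a \emph{Laver tree}, each node extending the stem has infinitely many immediate successors. For $\varphi\colon{}^{<\omega}\omega\to\omega$, let $H_\varphi=\{x\mid\forall n\ x(n)\geq\varphi(x\res n)\}$. Every analytic subset of $\BS$ either contains $[T]$ for a Laver tree $T$ with empty stem or is disjoint from some $H_\varphi$ (\cite[Theorem 1]{Mi}; see also \cite{GRSS}). Under $\PD$ this holds for projective sets too. Indeed, the alternatives correspond to winning strategies in the game where one player names a lower bound for each $x(n)$ and the other chooses $x(n)$ \cite{Mi}.

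\begin{proof}[Proof of Theorem~\ref{B} in case {\upshape(a)}]
Let $D$ be a uB-selector, or assume $\PD$ and allow projective values. Let $\Err$ be the error set of the family of sets $A_g$. No section of $\Err$ contains all branches of a Laver tree.

\begin{claim}
There are a dense $G_\delta$ set $C\subseteq\Lab$, closed under finite changes, and a continuous map $g\mapsto\varphi_g$ on $C$ such that $H_{\varphi_g}\cap\Err_g=\emptyset$.
\end{claim}

\begin{proof}
Suppose first that $D$ has Borel values. Let $M$ be a countable transitive model of a sufficiently large fragment of $\ZFC$ that contains codes for the comeager set from Lemma~\ref{reg} and for the part of $\Err$ over it. Let $C$ be the set of labelings that are Cohen generic over $M$. For $g\in C$, apply the dichotomy above to $\Err_g$ in $M[g]$. Given its witness, either alternative is a $\Pi^1_1$ statement and thus holds in $V$. So the second alternative holds in $M[g]$. Choose a name $\dot\varphi\in M$ for a witness and let $\varphi_g=\dot\varphi^g$.

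Under $\PD$, apply projective uniformization on each of the Borel sets from Lemma~\ref{reg}. The resulting map is Baire measurable, hence continuous on a dense $G_\delta$ set. Intersect this set with its translates by all finite changes.
\end{proof}

Write $C=\bigcap_nO_n$ with $O_n$ open, and fix $h\in C$. For a finite or infinite sequence $s$, let $h^i_s$ be obtained from $h$ by giving label $i$ to all nonempty finite initial segments of $s$.

We construct $x\in\BS$ by recursion. Suppose that $s=x\res n$ is given. Both $h_s^0$ and $h_s^1$ are in $C$. So there is a finite set $R_n$ of nodes with the following property for $i<2$: if $g$ agrees with $h_s^i$ on $R_n$, then $g\in O_n$, and $\varphi_g(s)=\varphi_{h_s^i}(s)$ provided that $g\in C$. Choose $x(n)\geq\max_{i<2}\varphi_{h^i_s}(s)$ such that no member of $R_n$ equals or extends $s\conc x(n)$.

The labeling $g_i=h^i_x$ agrees with $h^i_{x\res n}$ on $R_n$ for every $n$. Hence $g_i\in C$ and $x\in H_{\varphi_{g_i}}$, so $x\notin\Err_{g_i}$. Since $A_{g_0}\triangle A_{g_1}=\{x\}$, this contradicts \eqref{collision}.
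\end{proof}

\subsection{Silver trees}

The sets of branches of Silver trees are the \emph{cubes}
\[
W(x,a)=\{y\in\CS\mid\forall n\notin a\ y(n)=x(n)\},
\]
where $a\subseteq\omega$ is infinite. Let $\mu_W$ be the coin-tossing measure on a cube $W$. We recall a standard fact.

\begin{lemma}\label{cube}
Every compact set $K\subseteq W$ with $\mu_W(K)>0$ contains a cube.
\end{lemma}

\begin{proof}
We can assume that $W=\CS$. Let $f_n$ flip the $n$th bit. Approximation by clopen sets shows that $\mu_W(L\triangle f_n[L])\to0$ for each Borel set $L$. So there are $n_0<n_1<\cdots$ such that $K_0=K$ and all $K_{j+1}=K_j\cap f_{n_j}[K_j]$ have positive measure. Their intersection is nonempty, closed and invariant under all $f_{n_j}$, so it contains a cube.
\end{proof}

Case (b) of Theorem~\ref{B}, including the version with projective values, follows from the next result. We plant a cube in a random labeling and use a second moment estimate to show that the distribution changes little.

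\begin{theorem}
If $I$ is a $\sigma$-ideal on $\CS$ that contains no cube, then $I$ has no measure regular selector on the $G_\delta$ sets.
\end{theorem}

\begin{proof}
Let $p_k=2^{-k-1}$ and $q_k=p_k^{2^k}$. Partition $\omega$ into consecutive intervals $\Delta_k=[m_k,m_{k+1})$ with $|\Delta_k|\geq4^{k+1}/q_k$. In this proof, labelings are functions $g\colon\bigcup_kL_k\to2$, where $L_k={}^{m_{k+1}}2$, and
\[
A_g=\{y\in\CS\mid\exists^\infty k\ g(y\res m_{k+1})=1\}.
\]
Suppose that $D$ is a measure regular selector. Then $E=\{(g,y)\mid y\in D(A_g)\}$ is universally measurable. Each $\Err_g$ is universally measurable and contains no cube. By Lemma~\ref{cube},
\begin{equation}\label{null}
\mu_W(\Err_g)=0\quad\text{for every labeling $g$ and every cube $W$.}
\end{equation}

Choose the following objects independently at random: a uniformly distributed $x\in\CS$; uniformly distributed numbers $n_k\in\Delta_k$; and a labeling $h$ whose values are independent, with $h(t)=1$ having probability $p_k$ for $t\in L_k$. Let $W=W(x,\{n_k\mid k\in\omega\})$, and let $T$ be the tree of $W$. Define two labelings from $h$:
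\begin{itemize}
\item $g_1$ is obtained by giving label $1$ to all $t\in T\cap L_k$, for every $k$;
\item $g_0$ is obtained by giving label $1$ to all $t\in T\cap L_k$ with $t(n_k)\neq x(n_k)$, for every $k$.
\end{itemize}
Then $A_{g_1}=A_h\cup W$ and $A_h\cup\{y\in W\mid y\neq^*x\}\subseteq A_{g_0}\subseteq A_{g_1}$. So $A_{g_0}\triangle A_{g_1}$ is countable, and $D(A_{g_0})=D(A_{g_1})$.

Given $h$ and $W$, the labeling $g_1$ is determined and $x$ has distribution $\mu_W$. Since $W\subseteq A_{g_1}$, \eqref{null} gives $(g_1,x)\in E$ almost surely. Hence $(g_0,x)\in E$ almost surely. On the other hand, $x\notin A_h$ almost surely by the Borel--Cantelli lemma. As $x$ is independent of $h$, \eqref{null} for the cube $\CS$ shows that $(h,x)\notin E$ almost surely. The following claim therefore gives a contradiction.

\begin{claim}
The total variation distance between the distributions of $(g_0,x)$ and $(h,x)$ is at most $1/2$.
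\end{claim}

To prove this, let $\nu_k$ be the distribution of $h\res L_k$. Condition on $x$, on $n_0,\dots,n_{k-1}$ and on $h\res L_j$ for $j<k$. This determines the $2^k$ nodes of $T$ of length $m_k$. For $n\in\Delta_k$, extend each of them by $x\res\Delta_k$ with the bit at $n$ flipped, and let $G_n$ be the event that all the resulting nodes have label $1$. These sets of nodes are disjoint for different $n$. So under $\nu_k$, the events $G_n$ are independent and have probability $q_k$.

The conditional distribution of $g_0\res L_k$ is the average of the measures $\nu_k(\,\cdot\mid G_n)$. Its density with respect to $\nu_k$ is
\[
f=\frac1{q_k|\Delta_k|}\sum_{n\in\Delta_k}1_{G_n}.
\]
This function has mean $1$ and variance at most $1/(q_k|\Delta_k|)\leq4^{-k-1}$. The distance to $\nu_k$ is thus $\frac12\int|f-1|\,d\nu_k\leq2^{-k-2}$. By averaging, the same bound holds if we condition only on $x$ and on $g_0\res L_j$ for $j<k$. We can therefore couple the two distributions level by level so that they differ with probability at most $\sum_k2^{-k-2}=1/2$.
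\end{proof}

\subsection{Mathias forcing}

We identify infinite subsets of $\omega$ with their increasing enumerations. Apart from the countably many finite subsets of $\omega$, the ideal of Mathias forcing is the ideal of Ramsey null sets. It contains no set $[b]^\omega$ with $b$ infinite. For each $f\in\BS$ it contains
\[
S_f=\{x\in[\omega]^\omega\mid\exists^\infty n\ x(n)<f(n)\},
\]
as one sees by thinning out the infinite part of a condition. So case (c) of Theorem~\ref{B} follows from the next result.

Here the obstruction is the complexity of the ideal. Ramsey positivity is known to be $\mathbf\Sigma^1_2$-complete \cite{Sa,Pa}. We need only a weaker lower bound, but we need it inside an arbitrary comeager set of labelings.

\begin{theorem}
Let $I$ be a $\sigma$-ideal on $[\omega]^\omega$ that contains every $S_f$ and no $[b]^\omega$ with $b$ infinite. Then $I$ has no uB-selector.
\end{theorem}

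\begin{proof}
Let $A'_g=A_g\cap[\omega]^\omega$ and suppose that $D$ is a uB-selector. By Lemma~\ref{reg}, there is a dense $G_\delta$ set $C=\bigcap_nO_n\subseteq\Lab$, with $O_n$ open, such that $C$ is closed under finite changes and $\{(g,x)\mid g\in C,\ x\in D(A_g')\}$ is Borel. Hence the relation $A'_g=_IA'_{g'}$, which is equivalent to $D(A'_g)=D(A'_{g'})$, is coanalytic on $C$.

Fix $h\in C$. We choose $b=\{b_0<b_1<\cdots\}$ as follows. Given $b_0,\dots,b_{n-1}$, only finitely many labelings can be obtained by changing $h$ on strictly increasing sequences of these numbers, and they are all in $O_n$. Take a finite set $R_n$ of nodes such that every labeling that agrees with one of them on $R_n$ is in $O_n$. Choose $b_n$ above the earlier elements of $b$ and all entries of members of $R_n$. Let $\Sigma$ be the set of nonempty strictly increasing finite sequences from $b$. By construction, every labeling that agrees with $h$ outside $\Sigma$ belongs to $C$.

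Let $T$ be a nonempty tree on $\omega$. Call a finite sequence $u$ a \emph{$T$-block} if it is minimal, with respect to initial segments, such that no $t\in T$ of length $|u|$ is pointwise less than or equal to $u$. Let $g_T$ agree with $h$ outside $\Sigma$, and for $s\in\Sigma$ let $g_T(s)=1$ exactly when $s$ is a concatenation of $T$-blocks. Let $g_*$ agree with $h$ outside $\Sigma$ and vanish on $\Sigma$. The map $T\mapsto g_T$ is continuous, and
\[
A'_{g_T}\triangle A'_{g_*}=\{x\in[b]^\omega\mid x\text{ is an infinite concatenation of $T$-blocks}\}.
\]

If $T$ is wellfounded, then by K\"onig's lemma every infinite sequence begins with a $T$-block. So the displayed set is $[b]^\omega\notin I$. Now suppose that $f\in[T]$ and $x\in[b]^\omega\setminus S_f$. Since $x$ is strictly increasing and eventually dominates $f$, all sufficiently large $m$ satisfy $x(m+j)\geq f(j)$ for every $j$. No $T$-block in $x$ can begin at such a position $m$. So the displayed set is contained in $S_f\in I$.

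Thus $T$ is illfounded if and only if $A'_{g_T}=_IA'_{g_*}$. This is impossible, since the set of illfounded trees is not coanalytic.
\end{proof}

\begin{remark}\label{ellentuck}
By Ellentuck's theorem \cite{El}, the Ramsey null sets are the meager sets in the topology generated by the Mathias conditions $[s,b]$. So sending a Borel set $A$ to the union of all $[s,b]$ in which it is comeager defines a selector. A point $x$ is in this union if and only if, for some $n$, every $[t,c]\subseteq[x\cap n,x\setminus n]$ meets $A$. This is a $\Pi^1_2$ statement about $x$ and a code for $A$. Hence the Ramsey null ideal has a uB-selector with $\mathbf\Pi^1_2$ values.
\end{remark}

\section{Selectors for $\sigma$-linked ideals}\label{s.linked}

A forcing is \emph{Suslin} if its set of conditions, its order and its incompatibility relation are analytic. Let $\QQ$ be a ccc Suslin forcing. We code a name $\dot x$ for a real by countably many maximal antichains. Write $I(\QQ,\dot x)$ for the ideal generated by the Borel sets $B$ with $\Vdash\dot x\notin B$.

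We use two standard facts. First, let $M$ be a transitive model of a sufficiently large fragment of $\ZFC$ that contains the parameters of $\QQ$ and $\dot x$, and in which $\QQ$ is ccc. Maximal antichains in $M$ are maximal in $V$, since maximality of a countable antichain is a $\Pi^1_1$ property. So generic filters over $V$ restrict to generic filters over $M$, and
\begin{equation}\label{abs}
\text{for $p,d\in M$, the statement $p\Vdash\dot x\in B_d$ is absolute between $M$ and $V$}
\end{equation}
(see \cite{JS} or \cite[Section 3.6]{BJ}).

Second, $I_\PP=I(\PP,\dot x)$ for a ccc tree forcing $\PP$ with generic real $\dot x$. Indeed, each $\PP$-nowhere dense set misses $\bigcup_{T\in\mathcal A}[T]$ for some maximal antichain $\mathcal A$, and this Borel set is forced to contain $\dot x$. Conversely, the complements of such unions are $\PP$-nowhere dense, as are the sets $[S]\cap[T]$ for incompatible $S,T$. Hence $I_\PP$-almost every real is generic over a given countable elementary submodel. Such reals avoid every Borel set in $I(\PP,\dot x)$ coded in that model.

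\begin{proof}[Proof of Theorem~\ref{C}]
Write $\QQ=\bigcup_n\QQ_n$ with each $\QQ_n$ analytic and linked, and let $r$ be a real coding all these data and $\dot x$. The hypotheses on $\QQ$ and the sets $\QQ_n$ form a $\Pi^1_2(r)$ statement. So they hold in all generic extensions and in all transitive models containing $r$. For $d\in\codes$, let
\[
S(d)=\{n\mid\exists p\in\QQ_n\ p\Vdash\dot x\in B_d\}.
\]
This is a complete invariant for equality modulo $I=I(\QQ,\dot x)$. Clearly $B_d=_IB_{d'}$ implies $S(d)=S(d')$. Conversely, if $p\in\QQ_n$ forces $\dot x\in B_d\setminus B_{d'}$, then $n\in S(d)\setminus S(d')$ because $\QQ_n$ is linked.

\begin{claim}
One $\Sigma^1_2(r)$ formula defines the graph of $S$ in $V$ and in all generic extensions.
\end{claim}

\begin{proof}
Let $M$ be a countable transitive model as above with $r,d\in M$. In $M$, take a maximal antichain of conditions deciding $\dot x\in B_d$. Both in $M$ and outside it, $p$ forces $\dot x\in B_d$ if and only if $p$ is incompatible with all members of the antichain that force the opposite. So $n\in S(d)$ is a $\Sigma^1_1$ statement about $r$ and the antichain, and $M$ computes $S(d)$ correctly. The required formula says that $d\in\codes$ and $S(d)=a$ hold in some such model. The argument applies in any generic extension.
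\end{proof}

By the Novikov--Kond\^o--Addison theorem \cite[4E]{Mo}, there is a $\Sigma^1_2(r)$ formula that provably uniformizes the relation $\{(a,d)\mid S(d)=a\}$. Let $u$ be the function it defines, and let $F=u\circ S$. Then $F$ induces a selector. In every generic extension, $F$ is total on $\codes$ and its graph has the same $\Sigma^1_2(r)$ definition. So the preimages of basic clopen sets under $F$ are absolutely $\mathbf\Delta^1_2$. Such sets are universally Baire, by \cite[Theorem 2.1]{FMW} applied to their Shoenfield trees.
\end{proof}

The theorem applies to every strongly linked Suslin tree forcing, where the trees with a given stem form a linked set. It also applies to random forcing and amoeba forcing. It does not assert the shift density property, which depends on the chosen trees.

\begin{remark}\label{shift}
For $I=I_\PP$, let $D_I(A)$ be the set of $x$ such that, for all but finitely many $n$, every $T\in\PP$ with stem $x\res n$ satisfies $[T]\cap A\notin I$. The \emph{shift density property} of \cite{MSSW} says that $D_I$ is a selector on the Borel sets. (A variant of $D_I$ is used there for random forcing.)

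This property implies that $\PP$ is $\sigma$-linked. Let $\PP_s$ consist of those $T$ that split at $s$ and satisfy $[S]\cap[T]\notin I$ for all $S\in\PP$ with stem $s$. If $T,T'\in\PP_s$, then $[T_s]\cap[T']\notin I$, so $T$ and $T'$ are compatible. Any point of $[T]\cap D_I([T])$ has an initial segment $s$ with $T\in\PP_s$.

If $\PP$ is also Suslin, then $D_I$ is a uB-selector by \cite[Section 4.6]{MSSW}, as the ccc is absolute for Suslin forcings \cite{JS}. So the forcing in Theorem~\ref{D}(a) does not have the shift density property.
\end{remark}

\section{Counterexamples}\label{s.examples}

\subsection{A $\sigma$-centered tree forcing without a selector}

We first add a Cohen real. We then add a transversal for $=^*$ on $\CS$ with finite conditions, and code it by a real using almost disjoint coding. For other differences between chain conditions and their definable versions, see Xiao \cite{Xi}.

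Let $\Lambda={}^{<\omega}2$, and write $\bar z=\{z\res n\mid n\in\omega\}$ for $z\in\CS$. Let $\cS$ be the family of sets $a\subseteq\Lambda$ that are covered by finitely many $\bar z_j$, where $z_j\neq^*z_k$ for $j\neq k$. This definition is analytic. Equivalently, the antichains in $a$ have bounded size, and there are no distinct $z=^*z'$ such that $a\cap\bar z$ and $a\cap\bar z'$ are both infinite. This description is coanalytic, so $\cS$ is Borel.

Let $\mathbb A$ consist of the pairs $(t,a)\in{}^{<\omega}\Lambda\times\cS$. Put $(t',a')\leq(t,a)$ if $t\subseteq t'$, $a\subseteq a'$, and $t'(n)\notin a$ for $|t|\leq n<|t'|$. Let $\dot y$ name the generic element of ${}^\omega\Lambda$. For $a,a'\in\cS$ we have
\begin{equation}\label{hit}
a\cup a'\notin\cS\quad\Longrightarrow\quad(t,a')\Vdash\exists^\infty n\ \dot y(n)\in a.
\end{equation}
Indeed, if $(t'',a'')\leq(t,a')$, then $a\not\subseteq a''$, so we can append an element of $a$ to $t''$.

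The forcing $\mathbb A$ is $\sigma$-centered. By the Hewitt--Marczewski--Pondiczery theorem, the product of the $=^*$-classes, each taken discrete, is separable. So there are transversals $\Gamma_k$, $k\in\omega$, such that each finite partial transversal is contained in one of them. For fixed $t$ and $k$, the conditions $(t,a)$ with $a$ covered by finitely many branches from $\Gamma_k$ form a centered set.

Let $\QQ$ be the iteration of Cohen forcing on $\BS$ followed by $\mathbb A$. It is $\sigma$-centered and adds a real $\dot x=(\dot c,\dot y)\in{}^\omega(\omega\times\Lambda)$. We present its conditions as triples $q=(U,t,\alpha)$, where
\begin{itemize}
\item $U\subseteq\BS$ is nonempty and open, and $t\in{}^{<\omega}\Lambda$;
\item $\alpha\colon\BS\to\pow(\Lambda)$, and $\{c\mid\lambda\in\alpha(c)\}$ is open for each $\lambda\in\Lambda$;
\item $\alpha(c)\in\cS$ for comeager many $c\in U$.
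\end{itemize}
We have $q'\leq q$ if comeager many $c\in U'$ satisfy $c\in U$ and $(t',\alpha'(c))\leq(t,\alpha(c))$. Two conditions are compatible if and only if $(t,\alpha(c))$ and $(t',\alpha'(c))$ are compatible for nonmeager many $c\in U\cap U'$. When open sets are coded by sets of nodes, the set of conditions and both relations are Borel.

To obtain a tree forcing, let
\[
T_q=\{(u,v)\in{}^{<\omega}(\omega\times\Lambda)\mid q\text{ is compatible with }(N_u,v,\emptyset)\}
\]
and $\PP=\{T_q\mid q\in\QQ\}$. The perfect tree $T_q$ consists of the possible initial segments of $\dot x$ below $q$, and the map $q\mapsto T_q$ is Borel. The full tree is in $\PP$. If $(u,v)\in T_q$, then $q$ and $(N_u,v,\emptyset)$ have a greatest lower bound, whose tree is $(T_q)_{(u,v)}$. So $\PP$ is a tree forcing. It is shift invariant, since adding a prefix to $T_q$, or removing an initial part of its stem, amounts to doing the same to $U$, $t$ and the argument of $\alpha$.

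\begin{lemma}
$\PP$ is a $\sigma$-centered Suslin forcing, and $I_\PP=I(\QQ,\dot x)$.
\end{lemma}

\begin{proof}
We first show that if $q'=(U',t',\alpha')$ forces $\dot x\in[T_q]$, then $q'$ is compatible with $q=(U,t,\alpha)$. Let $(c,y)$ be generic below $q'$. Then $c\in\overline U$, so $c\in U$ by genericity, and $t\subseteq y$. Moreover, $y(n)\notin\alpha(c)$ for all $n\geq|t|$. Otherwise $y(n)\in\alpha(c')$ for all $c'$ near $c$, and a sufficiently long initial segment of $(c,y)$ would lie outside $T_q$. By \eqref{hit} in $V[c]$, we get $\alpha(c)\cup\alpha'(c)\in\cS$. Thus $(t\cup t',\alpha(c)\cup\alpha'(c))$ extends both $(t,\alpha(c))$ and $(t',\alpha'(c))$. This is a Borel property of the Cohen real $c\in U\cap U'$, so it holds on a nonmeager subset of $U\cap U'$. Hence $q$ and $q'$ are compatible.

Now suppose that $T_p\subseteq T_q\cap T_r$. Then $p$ forces $\dot x\in[T_q]\cap[T_r]$. So $p$ and $q$ have a common extension, and this extension is compatible with $r$. Thus the order preserving surjection $q\mapsto T_q$ preserves incompatibility. It follows that $\PP$ is $\sigma$-centered, that $\PP$ and its incompatibility relation are analytic, and that $\PP$ is equivalent to $\QQ$ with the same generic real.
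\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}{\upshape(a)}]
Suppose that $D$ is a uB-selector for $I=I_\PP$. Let $\Err$ be the error set of the Borel family
\[
G_g=\{(c,y)\mid\exists w=^*g[c]\ (w(0)=0\wedge\forall^\infty n\ y(n)\notin\bar w)\},\qquad g\in\Lab.
\]
Let $M$ be a countable transitive model of a sufficiently large fragment of $\ZFC$ that contains codes for the comeager set from Lemma~\ref{reg} and for the part of $\Err$ over it.

Let $(g,c)\in\Lab\times\BS$ be Cohen generic over $M$. Obtain $g'$ from $g$ by flipping all labels along $c$. The map $(g,c)\mapsto(g',c)$ is a homeomorphism coded in $M$. So $(g',c)$ is also Cohen generic over $M$, and $M[g][c]=M[g'][c]$. Moreover,
\[
G_g\triangle G_{g'}\subseteq\{c\}\times{}^\omega\Lambda\in I.
\]

Choose $w=^*g[c]$ with $w(0)=0$ and $w'=^*g'[c]$ with $w'(0)=1$. Then $w\neq^*w'$, so $(\emptyset,\bar w\cup\bar w')$ is a condition in $\mathbb A$. Let $y$ be generic over $M[g][c]$ below it. The real $w$ witnesses $(c,y)\in G_g$. If $z=^*g'[c]$ and $z(0)=0$, then $\bar z\cup\bar w'\notin\cS$, so $y$ takes values in $\bar z$ infinitely often by \eqref{hit}. Hence $(c,y)\notin G_{g'}$.

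The pair $(c,y)$ is $\QQ$-generic over both $M[g]$ and $M[g']$. The Borel set $\Err_g\in I$ has a code in $M[g]$, so $(c,y)\notin\Err_g$ by \eqref{abs}. Likewise $(c,y)\notin\Err_{g'}$. This contradicts \eqref{collision}.
\end{proof}

\subsection{A nowhere ccc ideal with a selector}

There is a simple ideal without the ccc that has a uB-selector: take the subsets of the plane whose vertical sections are all meager, and apply the selector for the meager ideal on each section. However, this ideal is ccc below a dense set of conditions. The next example is not of this kind.

Identify $\CS$ with $\pow(\omega)$ and, in set operations, a finite binary sequence $s$ with $\{n\mid s(n)=1\}$. Let $J$ be the $\sigma$-ideal generated by the Borel sets $A$ such that
\[
A\cap\pow(b)\text{ is meager in $\pow(b)$ for every infinite }b\subseteq\omega.
\]
This is a $\Pi^1_1$ property of a code for $A$. The ideal $J$ contains all singletons and is closed under images and preimages by the shifts $x\mapsto s\conc x$. The following three lemmas prove Theorem~\ref{D}(b).

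\begin{lemma}
The following map is a uB-selector for $J$:
\[
D(A)=\{x\in[\omega]^\omega\mid\exists n\ A\text{ is comeager in }N_{x\res n}\cap\pow(x)\}.
\]
\end{lemma}

\begin{proof}
The set $A$ is comeager in $N_{x\res n}\cap\pow(x)$ if and only if $x\cap(u\cup n)\in A$ for comeager many $u\subseteq\omega$. So $D$ is defined by number and category quantifiers. It is invariant under $=_J$ by the definition of $J$.

Fix a Borel set $A$ and an infinite set $b$. Take a relatively open $U\subseteq\pow(b)$ such that $E=(A\cap\pow(b))\triangle U$ is meager in $\pow(b)$. For each $n$, the map $(x,u)\mapsto x\cap(u\cup n)$ from $\pow(b)\times\pow(\omega)$ to $\pow(b)$ is continuous and open, so the preimage of $E$ is meager. By the Kuratowski--Ulam theorem, comeager many $x\in\pow(b)$ have the following properties: $x$ is infinite, $x$ is not on the boundary of $U$, and $E$ is meager in $N_{x\res n}\cap\pow(x)$ for all $n$.

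For such $x$ and large $n$, the set $N_{x\res n}\cap\pow(x)$ is contained in $U$ if $x\in U$, and is disjoint from $U$ otherwise. So $x\in D(A)$ if and only if $x\in U$. Thus $D(A)\triangle A$ is meager in $\pow(b)$, as required.
\end{proof}

\begin{lemma}
$J$ is nowhere ccc.
\end{lemma}

\begin{proof}
If $A\notin J$ is Borel, then $D(A)$ is comeager in some nonempty set $N_s\cap\pow(b)$ with $b$ infinite. We use the usual description of comeager sets \cite[Section 2.2]{BJ}. There are disjoint finite sets $b_k\subseteq b\setminus|s|$ and nonempty sets $u_k\subseteq b_k$ such that $D(A)$ contains every $x\in N_s\cap\pow(b)$ with $x\cap b_k=u_k$ for infinitely many $k$. Let $a$ range over an uncountable almost disjoint family, and put $x_a=s\cup\bigcup_{k\in a}u_k$. Since $x_a\in D(A)$, the pairwise disjoint sets $A\cap[x_a]^\omega$ are all positive.
\end{proof}

\begin{lemma}
$J$ is proper.
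\end{lemma}

\begin{proof}
Let $M\prec H_\theta$ be countable, for $\theta$ large, and let $A_0\in M$ be a positive Borel set. Let $G$ be the intersection of the sets $\bigcup(\mathcal D\cap M)$, where $\mathcal D\in M$ ranges over the dense open collections of positive Borel sets. By \cite[Proposition 2.2.2]{Za}, it suffices to show that $A_0\cap G\notin J$.

For infinite $b$, call $B$ a \emph{$b$-tail set} if $B$ is closed under finite changes, all $x\in B$ satisfy $x\subseteq^*b$, and $B\cap\pow(b)$ is a dense $G_\delta$ subset of $\pow(b)$. This notion depends only on the $=^*$-class of $b$. For every positive Borel set $A$, there are $b$, $t$ and a $b$-tail set $B$ with
\begin{equation}\label{tail}
\emptyset\neq B\cap N_t\cap\pow(b)\subseteq A.
\end{equation}
To see this, let $A$ be comeager in $N_t\cap\pow(b)\neq\emptyset$. Take a dense $G_\delta$ subset of $\pow(b)$ that misses $N_t\setminus A$ and is closed under finite changes inside $b$. Close it under all finite changes. Note that \eqref{tail} implies that every element of $B$ is almost equal to an element of $A$, and that $N_t\cap\pow(b)\subseteq\overline A$.

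We recursively choose positive Borel sets $A_m\in M$ and witnesses $b_m,t_m,B_m\in M$ to \eqref{tail} for $A_m$, such that $A_{m+1}\subseteq B_m$. Then $B_{m+1}\subseteq B_m$, and hence $b_{m+1}\subseteq^*b_m$. Call a set \emph{basic} if it is nonempty and has the form $N_s\cap\pow(c)$ with $c=^*b_k$ for some $k$. For $m\geq k$, its intersection with $B_m$ is positive, because $B_m$ is comeager in $\pow((c\cap b_m)\cup s)$. So by bookkeeping we can arrange that, for each dense open $\mathcal D\in M$, each basic set contains some $A_m\in\mathcal D$.

Let $Y$ be the union of the basic sets, with the topology for which they form a base. It is a Polish space without isolated points, being an open subset of $\pow(\omega)$ after countably many closed sets have been declared open. Each set $B_m=\{x\subseteq^*b_m\mid x\cap b_m\in B_m\}$ is $G_\delta$ in $Y$ and meets every basic set. For each dense open $\mathcal D\in M$, the open set
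\[
\bigcup\{N_{t_m}\cap\pow(b_m)\mid A_m\in\mathcal D\}
\]
is dense in $Y$, since a basic set containing $A_m$ also contains its closure in $\pow(\omega)$. By \eqref{tail}, it follows that $G\cap B_0$ is comeager in $Y$.

\begin{claim}
Under the map $Y\times\pow(\omega)\to Y$, $(x,u)\mapsto x\cap u$, preimages of comeager sets are comeager.
\end{claim}

\begin{proof}
Let $O\subseteq Y$ be dense and open, and consider a nonempty basic box $(N_s\cap\pow(c))\times N_r$ with $|s|=|r|$. Let $s'$ be the pointwise minimum of $s$ and $r$. Choose a basic set $N_{s'\conc v}\cap\pow(c')\subseteq O$ with $c'\subseteq c$. Then
\[
\big(N_{s\conc v}\cap\pow(c'\cup s)\big)\times N_{r\conc1^{|v|}}
\]
is a nonempty open subset of the box that is mapped into $O$. So the preimage of $O$ has dense interior.
\end{proof}

By the claim and the Kuratowski--Ulam theorem, there is an infinite $x\in N_{t_0}\cap\pow(b_0)$ such that $x\cap u\in G\cap B_0$ for comeager many $u$. Then $G\cap B_0$ is comeager in $\pow(x)$. By \eqref{tail}, $A_0\cap G$ is comeager in the nonempty set $N_{t_0}\cap\pow(x)$. Hence $A_0\cap G\notin J$.
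\end{proof}

\section{Open problems}\label{s.open}

We have not represented $J$ as a tree ideal. The ideal of Mathias forcing is a proper, nowhere ccc tree ideal with a selector, but only if projective values are allowed. So the following case is not settled here.

\begin{question}
Is there a proper, nowhere ccc tree forcing with an analytic set of conditions whose ideal has a uB-selector?
\end{question}

Among ccc Suslin forcings, Theorem~\ref{C} gives a sufficient condition for a selector, and Theorem~\ref{D}(a) shows that some condition is needed.

\begin{question}
Is there a combinatorial characterization of the ccc Suslin tree forcings whose ideal has a uB-selector?
\end{question}

\end{document}
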